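\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\title[Symmetric Polymorphisms]{Tractability from Symmetric Operations on Infinite Sets, without Efficient Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sampling method of Bodirsky, Macpherson, and Thapper solves a constraint satisfaction problem (CSP) over an infinite template by running a finite-domain algorithm on a substructure of polynomial size. We show that for reducts of $\omega$-categorical Ramsey structures the bound on the size can be dropped. In polynomial time one can decide whether \emph{some} finite substructure, however large, passes a given level of a hierarchy that combines linear programming, local consistency, and linear equations over the integers.

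Consequently, such a template has a polynomial-time CSP whenever it is preserved by a commutative and associative operation, by symmetric operations of all arities, or by block-symmetric operations of unbounded width. For reducts of finitely bounded homogeneous structures with a Ramsey expansion, it suffices that the symmetries hold modulo automorphisms, and the operations need not be canonical. An example shows that the theorem covers templates which have neither totally symmetric polymorphisms of all arities nor samples of polynomial size.
\end{abstract}

\maketitle

\section{Introduction}

Over finite domains, the tractable constraint satisfaction problems are exactly known, assuming P $\neq$ NP~\cite{Bulatov,Zhuk}. Over infinite domains a similar classification is conjectured for first-order reducts of finitely bounded homogeneous structures~\cite{BPP}. The corresponding hardness criterion is established, but there are few general algorithms. This paper provides one.

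Let $\Gamma$ be a countable relational structure with finite signature and domain $D$. The problem $\Csp(\Gamma)$ asks whether a given finite structure $A$ has a homomorphism to $\Gamma$, in symbols $A\to\Gamma$. A \emph{polymorphism} of $\Gamma$ is a homomorphism $f\colon\Gamma^N\to\Gamma$. It is called
\begin{itemize}
\item \emph{totally symmetric} if its value depends only on the set of its arguments;
\item \emph{symmetric} if its value does not depend on the order of its arguments;
\item \emph{block-symmetric of width $m$} if its argument positions are partitioned into blocks of size at least $m$, and permuting the arguments within blocks does not change its value.
\end{itemize}
For finite templates, these conditions, required for arbitrarily large arities or widths, describe the power of three algorithms: arc-consistency, the basic linear programming relaxation, and its combination with linear equations over $\Z$~\cite{BGWZ}. A commutative and associative polymorphism generates symmetric polymorphisms of all arities. If it is also idempotent, that is, a semi-lattice operation, then they are totally symmetric.

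Bodirsky, Macpherson, and Thapper~\cite{BMT} carried the first of these algorithms over to infinite templates. A \emph{sample} for $n$ is a finite substructure $B$ of $\Gamma$ that receives a homomorphism from every $n$-element structure that maps to $\Gamma$. If samples can be computed in polynomial time and $\Gamma$ has totally symmetric polymorphisms of all arities, then arc-consistency on the sample solves $\Csp(\Gamma)$. They obtained such samples when the number of orbits of $n$-subsets grows sub-exponentially, and for structures interpretable in $(\Q;<)$. They conjectured that the tractability result holds for all $\omega$-categorical templates. The method was later extended to linear programming and to block-symmetric polymorphisms~\cite{VZ}, and to stronger relaxations for reducts of $(\Q;<)$~\cite{Mottet}. It always requires an efficient way to produce samples.

We replace this requirement by the standard hypothesis of the area. A topological group is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. We say that $\Gamma$ is \emph{of Ramsey type} if some extremely amenable group acts continuously on the discrete set $D$, by automorphisms of $\Gamma$, with finitely many orbits on $D^n$ for each $n$. By the theorem of Kechris, Pestov, and Todorcevic~\cite{KPT}, every first-order reduct of an $\omega$-categorical ordered Ramsey structure is of Ramsey type, and so is every structure interpretable in one. This includes all finite structures, $(\Q;<)$, the random graph, the random partial order, and the homogeneous $C$-relations; see~\cite{Book,HN}. It also includes the cores of the sub-exponential templates treated in~\cite{BMT}. Our main result is as follows.

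\begin{theorem}\label{thm:main}
Let $\Gamma$ be a structure of Ramsey type with finite relational signature. If $\Gamma$ has block-symmetric polymorphisms of arbitrarily large width, then $\Csp(\Gamma)$ is in \textup{P}. In particular, this holds if $\Gamma$ has symmetric polymorphisms of all arities, or a commutative and associative polymorphism.
\end{theorem}

Here no assumption is made on the growth of $\Gamma$, and its finite substructures need not have an effective description. The conjecture of~\cite{BMT} follows for templates of Ramsey type, but the theorem goes well beyond that case. In Section~\ref{sect:example} we present a template with a commutative and associative polymorphism that has no ternary totally symmetric polymorphism, and whose samples have size $n^{\Omega(\log n)}$. So Theorem~\ref{thm:main} cannot be proved by constructing small samples.

For infinite templates, identities often hold only up to automorphisms. A homogeneous structure $\Delta$ with finite relational signature is \emph{finitely bounded} if there is a $b$ such that a finite structure embeds into $\Delta$ as soon as its substructures with at most $b$ elements do. An operation $f$ is block-symmetric \emph{modulo $\Delta$} if, for all tuples $t_1,\dots,t_N$ of equal length, permuting them within blocks does not change the $\Aut(\Delta)$-orbit of $f(t_1,\dots,t_N)$.

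\begin{theorem}\label{thm:pseudo}
Let $\Delta$ be a finitely bounded homogeneous structure of Ramsey type, and let $\Gamma$ be a first-order reduct of $\Delta$ with finite signature. If $\Gamma$ has polymorphisms of arbitrarily large width that are block-symmetric modulo $\Delta$, then $\Csp(\Gamma)$ is in \textup{P}.
\end{theorem}

The reduction of Bodirsky and Mottet~\cite{BM} to finite-domain CSPs needs \emph{canonical} polymorphisms, for which the orbit of $f(t_1,\dots,t_N)$ depends only on the orbits of the $t_i$. Theorem~\ref{thm:pseudo} has no such requirement; the minimum operation on $\Q$, for instance, is not canonical. Both theorems follow from a statement that does not mention polymorphisms, Theorem~\ref{thm:free}. It says that for templates of Ramsey type, a strong finite-domain relaxation can be evaluated on all finite samples at once, in polynomial time.

Some of the tools have precursors. Extreme amenability is used in~\cite{KKOT} to find invariant solutions of infinite CSP instances, and by Evans~\cite{Evans} to study permutation modules. Lemma~\ref{lem:lift} is of the latter kind. Linear programs with infinitely many unknowns have been solved when the unknowns are indexed by tuples over a pure set~\cite{GHL}, and for certain systems over $(\Q;<)$~\cite{HL}. Our algorithm is modelled on the lifting of progress measures in parity games~\cite{Jur}.

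\subsection*{Overview}
Section~\ref{sect:alg} defines the relaxation, presents the algorithm, and derives Theorems~\ref{thm:main} and~\ref{thm:pseudo}. The algorithm does not look for a solution. It looks for a \emph{ranking}, an invariant order in which all partial assignments can be refuted one after the other. Two facts about rankings are postponed to Section~\ref{sect:rank}: a ranking exists whenever the relaxation rejects on every finite sample, and every ranking is described by polynomially bounded codes. Section~\ref{sect:example} contains the example, and Section~\ref{sect:concl} lists what remains open.

\section{Algorithm}\label{sect:alg}

Fix a structure $\Gamma$ of Ramsey type, a group $G$ as in the definition, and an integer $k\geq1$ that is at least the maximal arity of $\Gamma$. Let $A$ be an instance with domain $V$. A \emph{label} is a homomorphism to $\Gamma$ from an induced substructure of $A$ with at most $k$ elements. We write $W$ for the set of all labels, and $c\subseteq s$ if $s$ extends $c$. The group $G$ acts on $W$ by acting on the values.

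For $T\subseteq W$ and $c\in W$, let $T_c:=\{s\in T\mid c\subseteq s\}$. The linear system $E(T,c)$ has an unknown $x_s$ for each $s\in T_c$. For every label $r\supseteq c$ with $|\dom r|<k$ and every $v\in V\setminus\dom r$, it has the equation
\[
x_r=\sum\big\{x_s \mid s\supseteq r,\ \dom s=\dom r\cup\{v\}\big\},
\]
where unknowns for labels outside $T$ are read as $0$. Solutions are always required to have finite support. By iterating the equations, $x_r$ is the sum of the $x_s$ over all extensions $s$ of $r$ to any given set of size at most $k$ that contains $\dom r$.

\begin{definition}
A finite set $T\subseteq W$ is \emph{stable (of level $k$)} if
\begin{enumerate}
\item[(Q)] for all $s\in T$ and $c\subseteq s$, the system $E(T,c)$ has a non-negative rational solution with $x_s>0$; and
\item[(Z)] for all $c\in T$, the system $E(T,c)$ has an integer solution with $x_c=1$.
\end{enumerate}
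\end{definition}

If $A\to\Gamma$, then the restrictions of a homomorphism to the sets of size at most $k$ form a non-empty stable set. By (Q), a stable set is closed under restrictions, and each of its members with fewer than $k$ variables extends within the set to any further variable. For $c=\emptyset$, the two conditions are the Sherali--Adams and the affine relaxation of level $k$, with a common support. The other choices of $c$ add the singleton tests considered in~\cite{OC,ZhukSingleton}.

Given a finite substructure $B$ of $\Gamma$, one can find the largest stable set with values in $B$ by deleting labels, in time polynomial in $|A|+|B|$. We show that $B$ is not needed.

\begin{theorem}\label{thm:free}
For fixed $\Gamma$ of Ramsey type and fixed $k$, one can decide in polynomial time whether a given instance $A$ has a non-empty stable set of level $k$.
\end{theorem}

It would not do to simply merge the labels in each orbit of $G$. Over $(\Q;<)$ and with $k=2$, a directed triangle passes the merged tests, although it has no non-empty stable set. We therefore merge orbits only relative to one fixed label, and we keep track of an order on the labels.

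Let $w\in W$, and let $G_w$ be its stabilizer. Let $T\subseteq W$ be $G_w$-invariant with $w\in T$, and let $c\subseteq w$. The \emph{orbit system} $E(T,c)/G_w$ has an unknown $y_O$ for each $G_w$-orbit $O\subseteq T_c$. For each $G_w$-orbit $P$ of labels extending $c$, with a domain $U$ of size less than $k$, and for each $v\in V\setminus U$, it has the equation
\[
y_P=\sum\big\{y_O\mid \text{the labels in $O$ have domain $U\cup\{v\}$ and restrict to labels in $P$}\big\}.
\]
Again, missing unknowns are $0$. This system has size polynomial in $|V|$. Summing a solution of $E(T,c)$ over each orbit gives a solution of the orbit system. Note that $\{w\}$ is an orbit; we write $y_w$ for its unknown.

We say that $w$ is \emph{refuted in $T$} if one of the following holds.
\begin{itemize}
\item For some $c\subseteq w$, the system $E(T,c)/G_w$ has no non-negative rational solution with $y_w>0$.
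\item The system $E(T,w)/G_w$ has no integer solution with $y_w=1$.
\end{itemize}
If $w$ is refuted in $T$, then it is refuted in every $G_w$-invariant subset of $T$ that contains $w$.

\begin{definition}
A \emph{ranking} is a $G$-invariant linear quasi-order $\preceq$ on $W$ such that every label $w$ is refuted in $\{s\in W\mid w\preceq s\}$.
\end{definition}

Rankings need not be well-founded. The next theorem is proved in Section~\ref{ssect:exist}.

\begin{theorem}\label{thm:ranking}
An instance has a ranking if and only if it has no non-empty stable set.
\end{theorem}

To search for a ranking we need names for invariant orders. Let $D^{\leq k}$ be the set of tuples over $D$ of length at most $k$. After ordering $V$, each $G$-orbit of labels is a copy of a $G$-orbit in $D^{\leq k}$. Let $W_1,\dots,W_n$ be the $G$-orbits of labels, so $n=O(|V|^k)$, and choose $w_j\in W_j$.

Let $\Lambda$ be the set of all subsets of $D^{\leq k}$ that are invariant under the stabilizer of some tuple in $D^{\leq k}$. The group $G$ acts continuously on the non-empty compact space of linear orders on $\Lambda$ that extend inclusion. So we can fix such an order which is $G$-invariant. An equivariant map $W_j\to\Lambda$ is determined by its value at $w_j$, which is a $G_{w_j}$-invariant set. Hence the number of such maps is bounded by a constant. Let $d$ be the largest number of $G$-invariant equivalence relations on an orbit in $D^{\leq k}$; this is another constant.

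A \emph{code} for $W_j$ is a map of the form
\[
\gamma_j\colon W_j\to([n]\times\Lambda)^d,\qquad w\mapsto\big(p_1,l_1(w),\dots,p_d,l_d(w)\big),
\]
where $p_1,\dots,p_d\in[n]:=\{1,\dots,n\}$ and $l_1,\dots,l_d\colon W_j\to\Lambda$ are equivariant. We order $([n]\times\Lambda)^d$ lexicographically. There are $O(n^d)$ codes for $W_j$. Since $G$ is transitive on $W_j$, the comparison between two codes has the same outcome at every $w\in W_j$, so the codes for $W_j$ are linearly ordered. A choice of one code for each orbit gives a map $\gamma$ on $W$. It induces the $G$-invariant linear quasi-order defined by $\gamma(w)\leq\gamma(s)$. The converse is proved in Section~\ref{ssect:codes}.

\begin{theorem}\label{thm:codes}
Every $G$-invariant linear quasi-order on $W$ is induced by a choice of codes.
\end{theorem}

The algorithm is shown in Figure~\ref{fig:alg}. There, $T_j(\gamma):=\{s\in W\mid\gamma(w_j)\leq\gamma(s)\}$.

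\begin{figure}[ht]
\begin{center}
\small
\fbox{
\begin{tabular}{l}
Stable$_k(A)$\\
// Accepts iff $A$ has a non-empty stable set of level $k$\\
for $j=1,\dots,n$ do $\gamma_j:=$ the least code for $W_j$\\
while there is a $j$ such that $w_j$ is not refuted in $T_j(\gamma)$ do\\
\hspace{.5cm}if $\gamma_j$ is the greatest code for $W_j$ then accept\\
\hspace{.5cm}else $\gamma_j:=$ the next code for $W_j$\\
reject
\end{tabular}}
\end{center}
\caption{Searching for a ranking.}\label{fig:alg}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
If the algorithm rejects, then each $w_j$ is refuted in $T_j(\gamma)$. By invariance $\gamma$ induces a ranking, and by Theorem~\ref{thm:ranking} there is no non-empty stable set.

Conversely, suppose that there is no such set. By Theorems~\ref{thm:ranking} and~\ref{thm:codes}, some choice of codes $\gamma^*$ induces a ranking. We claim that $\gamma_i\leq\gamma_i^*$ for all $i$ throughout the computation. This is true initially. If it is true and $\gamma_j=\gamma_j^*$, then every $s\in T_j(\gamma)$ satisfies
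\[
\gamma^*(w_j)=\gamma(w_j)\leq\gamma(s)\leq\gamma^*(s).
\]
Thus $T_j(\gamma)\subseteq T_j(\gamma^*)$, and $w_j$ is refuted in $T_j(\gamma)$. So the loop only selects indices with $\gamma_j<\gamma_j^*$. This proves the claim and shows that the algorithm does not accept.

The loop is executed $O(n^{d+1})$ times. To set up the orbit systems, we need to know which orbits of tuples lie in the relations of $\Gamma$, how the orbits of tuples of length at most $2k$ restrict to subtuples, and how $l(w)$ compares with $l'(s)$ for equivariant maps $l,l'$ to $\Lambda$. The last comparison depends only on $l$, $l'$, and the orbit of $(w,s)$. All this is a finite table that does not depend on $A$, and we build it into the algorithm. Finally, linear programs and systems of linear equations over $\Z$ can be solved in polynomial time~\cite{Schrijver}.
\end{proof}

It remains to turn a stable set into a homomorphism. We do this under an assumption that is weaker than block symmetry, introduced by Zhuk~\cite{ZhukSingleton} for finite templates. Suppose that $[N]$ is partitioned into blocks. A sequence $(t_1,\dots,t_N)$ is a \emph{palette} if, for each of its entries $t$, there is a block on which the sequence is constantly $t$. An $N$-ary operation is \emph{palette-symmetric of width $m$} if there are at least $m$ blocks, each of size at least $m$, and its value on a palette does not change under permutations within blocks. It is palette-symmetric \emph{modulo $\Delta$} if, instead, the $\Aut(\Delta)$-orbit of its value on a palette of tuples does not change. Splitting one block shows that block symmetry of width $m^2$ implies palette symmetry of width $m$, and likewise modulo $\Delta$.

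The following lemma adapts the rounding arguments of~\cite{BGWZ,ZhukSingleton}.

\begin{lemma}\label{lem:round}
Let $T$ be a non-empty stable set of level $2j$. Then there is an $m$ with the following property. For every partition of a set $[N]$ into at least $m$ blocks of size at least $m$, there are sequences $L_U$ of $N$ labels with domain $U$, for all $U\subseteq V$ with $|U|\leq j$, such that
\begin{enumerate}
\item each $L_U$ is a palette;
\item for $U'\subseteq U$, restricting the entries of $L_U$ to $U'$ gives $L_{U'}$, up to a permutation within blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c\in T$. By adding up the solutions provided by (Q) and scaling, we obtain a rational solution $x$ of $E(T,c)$ that is positive on all of $T_c$ and has $x_c=1$. Let $z$ be an integer solution with $z_c=1$, and let $q\geq1$ be an integer such that $qx$ is integral. For $b=uq+r$ with $0\leq r<q$, the vector $y=uqx+rz$ is an integer solution with $y_c=b$, and it is non-negative if $b$ is large. Choose $m\geq|T|$ so that all $b\geq m$ are large enough for all $c\in T$.

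Assign to each block a label $c\in T$ with $|\dom c|\leq j$, using each such label at least once. Choose a solution $y$ as above, with $b$ the size of the block. We fill this block of $L_U$ with the restrictions to $U$ of the labels $s\in T_c$ with domain $U\cup\dom c$, taking each $s$ exactly $y_s$ times. The equations of $E(T,c)$ show that there are $b$ entries and that (2) holds. Every entry $t$ of $L_U$ lies in $T$, and $L_U$ is constantly $t$ on a block to which $t$ was assigned. This gives (1).
\end{proof}

The next result contains Theorems~\ref{thm:main} and~\ref{thm:pseudo}.

\begin{theorem}\label{thm:palette}
Let $\Gamma$ have a finite relational signature. Then $\Csp(\Gamma)$ is in \textup{P} in each of the following cases.
\begin{enumerate}
\item $\Gamma$ is of Ramsey type and has palette-symmetric polymorphisms of arbitrarily large width.
\item $\Gamma$ is a first-order reduct of a finitely bounded homogeneous structure $\Delta$ of Ramsey type, and has polymorphisms of arbitrarily large width that are palette-symmetric modulo $\Delta$.
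\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $\Gamma$ is of Ramsey type. Let $j\geq3$ exceed the arities of $\Gamma$ and, in case (2), the arities of $\Delta$ and the bound $b$ for $\Delta$. By Theorem~\ref{thm:free}, it suffices to show that $A\to\Gamma$ whenever $A$ has a non-empty stable set of level $2j$. Let $m$ be as in Lemma~\ref{lem:round}, let $f$ be a polymorphism of width $m$ as in the hypothesis, and let $L_U$ be the sequences for the blocks of $f$. Since $f$ is a polymorphism, the map $f(L_U)\colon U\to D$ is a label.

In case (1), define $h(v):=f(L_{\{v\}})(v)$. By Lemma~\ref{lem:round} and palette symmetry, $h$ agrees with $f(L_U)$ on $U$ for all $U$ of size at most $j$. So $h$ is a homomorphism.

In case (2), let $P_U\subseteq D^U$ be the $\Aut(\Delta)$-orbit of $f(L_U)$. It consists of labels, and by Lemma~\ref{lem:round} it restricts to $P_{U'}$ for $U'\subseteq U$. We now argue as in~\cite{BM}. Put $u\approx v$ if the maps in $P_{\{u,v\}}$ are constant. Since $j\geq3$, this is an equivalence relation. Let a relation of $\Delta$ hold on the classes of $v_1,\dots,v_r$ if it holds on the images of these variables under the maps in $P_{\{v_1,\dots,v_r\}}$. Since $j>r$, we can exchange representatives one at a time, so this is well defined. Every substructure of the resulting structure on $V/{\approx}$ with at most $j$ elements embeds into $\Delta$. Hence the whole structure does. The embedding gives a map $h\colon V\to D$, and by homogeneity $h|_U\in P_U$ for all $U$. So $h$ is a homomorphism.
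\end{proof}

Theorem~\ref{thm:free} also applies when the soundness of the relaxation is known for other reasons.

\begin{corollary}\label{cor:width}
Let $\Gamma$ be of Ramsey type, with finite signature. Then $\Csp(\Gamma)$ is in \textup{P} in each of the following cases.
\begin{enumerate}
\item On finite structures, the complement of $\Csp(\Gamma)$ is definable in existential positive infinitary logic with finitely many variables.
\item For every finite substructure $B$ of $\Gamma$ there is a finite structure $C$ of bounded width with $B\to C\to\Gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
A non-empty stable set of level $k$ is a winning strategy for Duplicator in the existential $k$-pebble game from $A$ to a finite substructure $B$ of $\Gamma$. In case (1), let $k$ be at least the number of variables. The defining sentence is preserved by such strategies~\cite{KV} and fails in $B$, so $A\to\Gamma$. In case (2), let $k\geq3$. The image of the strategy in $C$ shows that the $(2,3)$-minimality algorithm accepts $A$ as an instance of $\Csp(C)$. This algorithm solves every finite template of bounded width~\cite{Barto}, so $A\to C\to\Gamma$.
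\end{proof}

\section{Invariant Rankings}\label{sect:rank}

We now prove Theorems~\ref{thm:ranking} and~\ref{thm:codes}. After a lemma on linear equations (Section~\ref{ssect:prelim}), we obtain a ranking as a fixed point in a compact space of refutations (Section~\ref{ssect:exist}). We then decompose invariant orders in a bounded number of steps (Section~\ref{ssect:codes}).

\subsection{Preliminaries}\label{ssect:prelim}

Open subgroups of extremely amenable groups are extremely amenable~\cite{BPT}. In particular, this applies to the stabilizers $G_w$.

Write $\Z^{(X)}$ for the group of finitely supported integer vectors indexed by $X$. If a group $H$ acts on $X$, let $\pi\colon\Z^{(X)}\to\Z^{(X/H)}$ be the map that sums over each orbit.

\begin{lemma}\label{lem:lift}
Let $H$ be an extremely amenable group acting continuously on discrete sets $X$ and $Y$, and let $\partial\colon\Z^{(X)}\to\Z^{(Y)}$ be an equivariant homomorphism. If $\pi(\partial x_0)=0$, then there is an $x\in\Z^{(X)}$ with $\pi(x)=\pi(x_0)$ and $\partial x=0$.
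\end{lemma}

\begin{proof}
Let $K$ be the kernel of $\pi$ on $\Z^{(X)}$. We have to show that $\partial x_0\in\partial K$. Otherwise there is a homomorphism $\Z^{(Y)}\to\R/\Z$ that vanishes on $\partial K$ and has a value $\theta\neq0$ at $\partial x_0$. The homomorphisms with these properties, for this $\theta$, form a closed subset of the compact space $(\R/\Z)^Y$. This subset is $H$-invariant, because $K$ is invariant and $hx_0-x_0\in K$ for all $h\in H$. So it contains a fixed point $\chi$. Then $\chi$ is constant on the orbits in $Y$, and hence factors through $\pi$. This gives $\theta=\chi(\partial x_0)=0$, a contradiction.
\end{proof}

Apply the lemma with $H=G_w$, with $X=T_c$, and with $Y$ the set of equations of $E(T,c)$. Each unknown occurs in finitely many equations, so the system defines a map $\partial$ as in the lemma. The condition $\pi(\partial x_0)=0$ says that $\pi(x_0)$ solves the orbit system. We obtain the following.

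\begin{corollary}\label{cor:lift}
Let $T$ be $G_w$-invariant and $c\subseteq w\in T$. Every integer solution of $E(T,c)/G_w$ has the form $\pi(x)$ for an integer solution $x$ of $E(T,c)$.
\end{corollary}

\subsection{Existence of Rankings}\label{ssect:exist}

The difficulty is that the dual solutions of linear programs do not range over a compact space, and they can degenerate as the sample grows. We avoid this by always deleting a label at which the dual solution is largest.

\begin{lemma}\label{lem:delete}
Let $T\subseteq W$ be finite and not stable. Then there is a $w\in T$ for which one of the following holds.
\begin{enumerate}
\item The system $E(T,w)$ has no integer solution with $x_w=1$.
\item There are $c\subseteq w$ and $\ell\colon T_c\to[0,1]$ such that $\ell(w)=1$, and $\sum_s\ell(s)x_s=0$ for all rational solutions $x$ of $E(T,c)$, including those with negative entries.
\end{enumerate}
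\end{lemma}

\begin{proof}
If (Z) fails, we are in case (1). Suppose that (Q) fails for $c\subseteq s$. By Farkas' lemma~\cite{Schrijver}, the orthogonal complement of the solution space of $E(T,c)$ contains a non-negative vector $\ell$ with $\ell(s)>0$. Let $w\in T_c$ be a label at which $\ell$ is maximal, and divide $\ell$ by $\ell(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranking}]
Suppose that $\preceq$ is a ranking and that $T$ is non-empty and stable. Let $w$ be a least element of the finite set $T$. The solutions provided by (Q) and (Z) for $w$ are supported in $\{s\mid w\preceq s\}$. Summing them over $G_w$-orbits shows that $w$ is not refuted in this set, a contradiction.

Now suppose that there is no non-empty stable set. Consider the compact space of all triples $(\leq,\kappa,\ell)$, where
\begin{itemize}
\item $\leq$ is a linear order on $W$;
\item $\kappa$ assigns to each label $w$ either the symbol $*$ or a subset of $\dom w$;
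\item $\ell$ is a function $W\times W\to[0,1]$ with $\ell(w,w)=1$ for all $w$.
\end{itemize}
It carries the product topology, and $G$ acts continuously on it by permuting the labels. Write $W_{\geq w}:=\{s\mid w\leq s\}$. Let $\mathcal X$ be the set of triples that satisfy the following conditions for all labels $w$.
\begin{enumerate}
\item[(a)] If $\kappa(w)=*$, then $x_w\neq1$ for every integer solution $x$ of $E(W_{\geq w},w)$.
\item[(b)] If $\kappa(w)=U\subseteq\dom w$, then $\sum_s\ell(w,s)x_s=0$ for every integer solution $x$ of $E(W_{\geq w},w|_U)$.
\end{enumerate}
A solution of $E(W_{\geq w},c)$ is the same as a solution of $E(W,c)$ whose finite support lies in $W_{\geq w}$. For a fixed $w$, a fixed value of $\kappa(w)$, and a fixed vector $x$, each of (a) and (b) is therefore a closed condition that involves finitely many labels.

Any finitely many of these conditions can be satisfied together. Indeed, let $F$ be the finite set of labels involved. No non-empty subset of $F$ is stable, so we can delete the elements of $F$ one by one, using Lemma~\ref{lem:delete} at each step. Order $F$ by the time of deletion. When $w$ is deleted, the remaining set is $F\cap W_{\geq w}$, and the lemma provides $\kappa(w)$ and, in case (2), the required values of $\ell(w,\cdot)$. Extend these data arbitrarily to a triple on $W$. By compactness, $\mathcal X$ is non-empty. It is also closed and $G$-invariant, so it contains a fixed point $(\leq,\kappa,\ell)$.

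We claim that $\leq$ is a ranking. Let $w$ be a label and put $T:=W_{\geq w}$. The set $T$ and the function $\ell(w,\cdot)$ are $G_w$-invariant. Suppose first that $\kappa(w)=*$. By Corollary~\ref{cor:lift}, an integer solution of $E(T,w)/G_w$ with $y_w=1$ would give an integer solution of $E(T,w)$ with $x_w=1$. This is excluded by (a), so $w$ is refuted.

Suppose next that $\kappa(w)=U$, and let $y$ be a non-negative rational solution of $E(T,w|_U)/G_w$. After scaling, $y$ is integral. By Corollary~\ref{cor:lift}, $y=\pi(x)$ for an integer solution $x$ of $E(T,w|_U)$. Let $\ell_O\geq0$ be the value of $\ell(w,\cdot)$ on the orbit $O$. Then (b) gives
\[
0=\sum_s\ell(w,s)\,x_s=\sum_O\ell_O\,y_O\geq y_w .
\]
So $y_w=0$, and again $w$ is refuted.
\end{proof}

\subsection{Classification of Invariant Orders}\label{ssect:codes}

The orbits of an invariant order may be interleaved in complicated ways. We separate them by alternating two operations: splitting into convex pieces, which are named by integers, and locating elements inside a piece relative to one orbit, which is done by elements of $\Lambda$.

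\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Let $\preceq$ be a $G$-invariant linear quasi-order on $W$. A \emph{tie class} is a class of the equivalence relation $w\preceq s\preceq w$. We construct $G$-invariant equivalence relations ${\sim_0}\supseteq{\sim_1}\supseteq\dots\supseteq{\sim_d}$ whose classes are convex unions of tie classes. The relation $\sim_0$ has a single class.

Let $C$ be a class of $\sim_{i-1}$, and let $H$ be its setwise stabilizer in $G$. An element of $G$ that maps one member of $C$ to another lies in $H$. So the $H$-orbits in $C$ are the non-empty sets $C\cap W_j$, and there are at most $n$ of them.

The convex hulls of these orbits are $H$-invariant, and any two of them are equal or disjoint. To see this, let $s$ lie in the hull of an orbit $O$, say $a\preceq s\preceq ha$ with $a\in O$ and $h\in H$. Then $h^{-1}s\preceq a\preceq s$, so $O$ and the orbit of $s$ have the same hull. We call these hulls the \emph{pieces} of $C$, and number them in increasing order.

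For $w\in C$, let $p_i(w)\in[n]$ be the number of its piece. Let $j$ be the least index such that $W_j$ meets this piece, and put
\[
l_i(w):=\{u\in C\cap W_j\mid u\preceq w\},
\]
viewed as a subset of $D^{\leq k}$. This construction commutes with the action of $G$. Hence $p_i$ is constant on $G$-orbits, $l_i(w)$ belongs to $\Lambda$, and $l_i$ is equivariant. Define $w\sim_i s$ to hold if $w\sim_{i-1}s$, $p_i(w)=p_i(s)$, and $l_i(w)=l_i(s)$. Inside a piece, $w\preceq s$ implies $l_i(w)\subseteq l_i(s)$. So the classes of $\sim_i$ are again convex unions of tie classes, and the classes inside $C$ are ordered as the pairs $(p_i,l_i)$ are ordered lexicographically.

We claim that the classes of $\sim_d$ are the tie classes. Fix $w$, and consider step $i$. If the piece of $w$ is a tie class, then it is the $\sim_i$-class of $w$, and it is not split in later steps. Otherwise, since the piece is the hull of $C\cap W_j$, there are $u\prec u'$ in $C\cap W_j$. The piece is also the hull of the $H$-orbit of $w$, so this orbit contains labels $w'\preceq u$ and $w''\succeq u'$. Then $u'\in l_i(w'')\setminus l_i(w')$. Thus $\sim_i$ is strictly finer than $\sim_{i-1}$ on the $G$-orbit of $w$. This orbit carries at most $d$ invariant equivalence relations, so the second case occurs at most $d-1$ times. The claim follows.

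Consequently the map $w\mapsto(p_1(w),l_1(w),\dots,p_d(w),l_d(w))$ induces $\preceq$. Its restriction to each orbit is a code.
\end{proof}

\section{Beyond Efficient Sampling: An Example}\label{sect:example}

Let $F$ be the set of functions $\Q\to\Q$ with finite support. For distinct $x,y\in F$, let $v(x,y)$ be the least $\lambda$ with $x(\lambda)\neq y(\lambda)$, and write $x<y$ if $x(\lambda)<y(\lambda)$ for this $\lambda$. We call the elements of $F$ \emph{points} and the elements of $\Q$ \emph{levels}. Let $\Gamma_v$ be the structure on the disjoint union of $F$ and $\Q$ whose relations are the strict order on the levels and
\[
R:=\{(x,y,\lambda)\in F\times F\times\Q\mid x<y\text{ and }v(x,y)=\lambda\}.
\]

\begin{proposition}\label{prop:example}
The structure $\Gamma_v$ is of Ramsey type and has a commutative and associative polymorphism, so $\Csp(\Gamma_v)$ is in \textup{P}. It has no ternary totally symmetric polymorphism.
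\end{proposition}

\begin{proof}
Consider an isomorphism between finite subsets that are closed under $v$, preserving the two orders and $v$. It extends to a further level, because $\Q$ is dense and has no endpoints. To extend it to a further point $z$, choose an old point $x$ for which $\lambda:=v(z,x)$ is largest, and first add $\lambda$. Let the image of $z$ agree with the image of $x$ below the image of $\lambda$, and at that level give it a new value in the appropriate position. (If there are no old points, any image will do.) By back-and-forth, every such isomorphism extends to an automorphism. Since $n$ points determine at most $n-1$ levels, there are finitely many orbits of $n$-tuples.

The same argument, with all levels kept fixed, shows that $F$ with the distance $e^{-v(x,y)}$ is the homogeneous convexly ordered ultrametric space that is universal for the set of distances $\{e^{-\lambda}\mid\lambda\in\Q\}$. Its automorphism group $N$ is extremely amenable by a theorem of Nguyen Van Th\'e~\cite{NVT}. The group $\Aut(\Q;<)$ acts continuously on $\Gamma_v$ by re-indexing, and $\Aut(\Gamma_v)=N\rtimes\Aut(\Q;<)$. In a compact $\Aut(\Gamma_v)$-space, the fixed points of $N$ form a non-empty compact invariant set. As $\Aut(\Q;<)$ is extremely amenable~\cite{KPT}, it fixes one of them. So $\Gamma_v$ is of Ramsey type.

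Define $x\oplus y:=x+y$ for points, $\lambda\oplus\mu:=\min(\lambda,\mu)$ for levels, and $x\oplus\lambda:=\lambda\oplus x:=\lambda$. This operation is commutative and associative, and it preserves the order on the levels. It preserves $R$, because $(x,y,\lambda)\in R$ says that the first non-zero value of $y-x$ is at $\lambda$ and is positive.

Finally, suppose that $f$ is a ternary totally symmetric polymorphism, and regard it as a function of sets. Choose levels $\lambda<\mu$ and points $a<a'<b<b'$ with $v(a,a')=v(b,b')=\mu$ and $v(a,b')=\lambda$. Apply $f$ to the tuples $(a,a',\mu)$ and $(b,b',\mu)$, once with one of them repeated and once together with $(a,b',\lambda)$. The first two entries of the result are the same in both cases, so $f\{\mu\}=f\{\lambda,\mu\}$. The relation $\alpha=\min(\beta,\beta')$ on levels is defined by
\[
\exists x,y,z\;\big(R(x,y,\beta)\wedge R(y,z,\beta')\wedge R(x,z,\alpha)\big),
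\]
and so it is preserved by $f$. It contains $(\lambda,\lambda,\mu)$ and $(\lambda,\mu,\lambda)$, which gives $f\{\lambda\}=f\{\lambda,\mu\}$. But $f\{\lambda\}<f\{\mu\}$, a contradiction.
\end{proof}

The following bound is related to the lower bound for universal trees in~\cite{Universal}. The additional point is that a sample may use different levels for different instances.

\begin{proposition}\label{prop:large}
For infinitely many $n$, every sample of $\Gamma_v$ for $n$ has size $n^{\Omega(\log n)}$.
\end{proposition}

\begin{proof}
Fix levels $\mu_1<\dots<\mu_h$. Say that $I\subseteq[h]$ is \emph{realized} in $X\subseteq F$ if there are points $x_\sigma\in X$, for $\sigma\in\{0,1\}^I$, such that $R(x_\sigma,x_\tau,\mu_i)$ holds whenever $\sigma$ and $\tau$ first differ at $i$ and $\sigma(i)=0$.

We show by induction that a finite set $X$ realizes at most $|X|$ sets. This is clear for $|X|\leq1$. Otherwise, let $\mu$ be the least value of $v$ on $X$, and partition $X$ into classes $X_1,\dots,X_r$, $r\geq2$, according to the value at $\mu$. Let $I$ be realized in $X$. If $I=\emptyset$ or $\mu_{\min I}>\mu$, then $I$ is realized in one of the classes. If not, then $\mu_{\min I}=\mu$, and $I\setminus\{\min I\}$ is realized in two different classes; in this case $I\setminus\{\min I\}$ determines $I$. Hence the number of sets realized in $X$ is at most the sum of the numbers for the classes, and this is at most $|X|$.

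Now let $h=2^j$, and let $B$ be a substructure with at most $\frac12\binom hj$ elements. Choose $h^2$ subsets of $[h]$ of size $j$, independently and uniformly at random. Let $A$ be the instance with level variables $\lambda_1<\dots<\lambda_h$ which has, for each chosen set $I$, new variables $x_\sigma$ and the constraints above, with $\lambda_i$ in place of $\mu_i$. Then $A$ has $n=h+h^3$ variables, and $A\to\Gamma_v$. For a fixed image of the level variables in $B$, the probability that all chosen sets are realized in $B$ is at most $2^{-h^2}$. There are at most $|B|^h<2^{h^2}$ such images. So $A\not\to B$ for some choice of the sets. Every sample for $n$ therefore has more than $\frac12\binom hj\geq\frac12(h/j)^j=n^{\Omega(\log n)}$ elements.
\end{proof}

Structures interpretable in $(\Q;<)$ have samples of polynomial size~\cite{BMT}, and the existence of such samples is invariant under homomorphic equivalence. Hence $\Gamma_v$ is not homomorphically equivalent to a structure interpretable in $(\Q;<)$. The interpretability question that is posed in~\cite{BMT} for totally symmetric polymorphisms thus has a negative answer for symmetric ones, even up to homomorphic equivalence.

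\section{Concluding Remarks}\label{sect:concl}

For templates of Ramsey type, we have separated the algorithmic part of the sampling method from the algebraic part. To show that $\Csp(\Gamma)$ is in P, it now suffices to prove that a non-empty stable set of some fixed level always yields a homomorphism. This is a statement about finite substructures of $\Gamma$, and their size plays no role. It would be interesting to know whether it holds for all templates of Ramsey type that the conjecture of~\cite{BPP} predicts to be tractable. For finite templates, related hierarchies are studied in~\cite{BHZ}.

We have not removed the Ramsey hypothesis, and so we do not prove the conjecture of~\cite{BMT} for arbitrary $\omega$-categorical templates. Extreme amenability is used to order $\Lambda$, to lift solutions of orbit systems, and to find an invariant ranking. There are $\omega$-categorical structures that are not of Ramsey type~\cite{EHN}, and even stable $\omega$-categorical templates can have undecidable CSPs~\cite{BBHS}. It is conceivable, however, that the polymorphisms themselves rule out such examples. A positive answer to the following question would extend Theorem~\ref{thm:main} to all $\omega$-categorical templates.

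\begin{question}
Is every $\omega$-categorical structure with finite signature and block-symmetric polymorphisms of arbitrarily large width homomorphically equivalent to a structure of Ramsey type?
\end{question}

\end{document}
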